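# A short proof of the curvature formula for $R^{n-p}f_*\Omega^p_{\mathcal X/S}(L)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Naumann and Berndtsson–Păun–Wang for the curvature of $R^{n-p}f_*\Omega^p_{\mathcal X/S}(L)$, where $L$ is relatively positive. The Chern connection $D$ of $L$ is not flat, but one can still compute modulo $D$-exact forms, as for a variation of Hodge structure. Modulo such forms, the second fundamental form of the direct image is $(1\pm\Box)^{-1}$ applied to a Kodaira–Spencer cup product. The curvature formula is then the Gauss equation.

## 1. Introduction

### 1.1. The theorem

Let $f:\mathcal X\to S$ be a proper holomorphic submersion of complex manifolds with fibres $X_s$ of dimension $n$. Let $(L,h)$ be a hermitian holomorphic line bundle on $\mathcal X$, with Chern connection $D=\partial+\bar\partial$ and curvature $\Theta=D^2$. Assume that $\omega=\sqrt{-1}\,\Theta$ is positive on the fibres. We use the same letters for restrictions to a fibre.

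On a fibre, $\langle\cdot,\cdot\rangle$ is the $L^2$ product of $L$-valued forms, $\Box$ is the $\bar\partial$-Laplacian on $n$-forms, and $H$ is the projection onto its kernel. By $(\Box-1)^{-1}$ we mean the inverse of $\Box-1$ on the orthogonal complement of $\ker(\Box-1)$.

Fix $p+q=n$ and assume that
$$E=R^qf_*\Omega^p_{\mathcal X/S}(L)$$
is locally free. The groups $H^k(X_s,\Omega^p(L))$ vanish for $k>q$ by the Akizuki–Nakano theorem. Base change [BS, Ch. III] therefore gives $E_s=H^q(X_s,\Omega^p(L))$. We identify $E_s$ with the space of harmonic $(p,q)$-forms, which defines the metric on $E$.

Let $s^i$ be holomorphic coordinates on $S$, completed by $z^\mu$ to local coordinates on $\mathcal X$. The *horizontal lift*
$$v_i=\frac{\partial}{\partial s^i}+\sum_\mu c_i^\mu\frac{\partial}{\partial z^\mu}$$
is the unique $(1,0)$-lift of $\partial/\partial s^i$ for which $\iota_{v_i}\Theta$ vanishes on the fibres. Here $\iota$ denotes contraction. Put $v_{\bar j}=\overline{v_j}$ and $\varphi_{i\bar j}=\Theta(v_i,v_{\bar j})$. The Kodaira–Spencer forms $A_i=\bar\partial v_i|_{X_s}$ and their conjugates act on forms on $X_s$ by
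$$A_i\cup u=\sum_\mu\bar\partial c_i^\mu\wedge\iota_{\partial/\partial z^\mu}u,\qquad A_{\bar j}\cup u=\sum_\mu\partial\,\overline{c_j^\mu}\wedge\iota_{\partial/\partial\bar z^\mu}u .$$

**Theorem** ([N, Theorem 1]). *For $u,w\in E_s$, the Chern curvature of $E$ is given by*
$$
\begin{aligned}
\langle R_{i\bar j}u,w\rangle={}&\langle\varphi_{i\bar j}u,w\rangle+\big\langle(\Box+1)^{-1}(A_i\cup u),\,A_j\cup w\big\rangle\\
&+\big\langle(\Box-1)^{-1}(A_{\bar j}\cup u),\,A_{\bar i}\cup w\big\rangle .
\end{aligned}\tag{1}
$$
*Only eigenvalues $\lambda=0$ and $\lambda>1$ of $\Box$ occur in $A_{\bar j}\cup u$. If $L$ is positive on $\mathcal X$, the only contribution to $\langle R_{i\bar i}u,u\rangle$ that can be negative is the harmonic part $-\|H(A_{\bar i}\cup u)\|^2$ of the third term.*

In [N] the self-adjoint operator $(\Box-1)^{-1}$ is written on the other factor. Sign conventions for the cup products do not matter, since each occurs twice.

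### 1.2. Known proofs

Griffiths [G] computed the curvature of the untwisted Hodge bundles. Formula (1) is due to Berndtsson [B2] for $p=n$. For canonically polarized families it is due to Schumacher [S], following Siu [Si]. The general case has been treated in three ways.

* Naumann [N] extends Schumacher's tensor calculation. He proves six identities for the components of Lie derivatives by covariant differentiation in coordinates. Two Green operator computations and an eigenvalue lemma then give the resolvents.
* Berndtsson, Păun and Wang [BPW] give the simplest previous proof that I know, written for relatively negative $L$. They construct special "vertical" representatives on the total space and compute $\partial\bar\partial$ of a push-forward. The resolvents come from their Proposition 2.4, a norm comparison proved by continuing $(\Box-\lambda)^{-1}$ from small $\lambda$ to $\lambda=1$.
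* Wang [W1] and Choi–Schumacher [CS] prove formulas for general bidegrees and vector bundles, in terms of minimal solutions or Green operators. These still have to be converted into (1).

### 1.3. What is new

The theorem is not new. The contribution is a simpler proof, whose new step is the Lemma in §2. It shows that a horizontal derivative of a harmonic form, with its harmonic $(p,q)$-part removed, equals a single form $\xi$ of pure type modulo exact forms. Moreover $\xi$ solves
$$(1+\Box)\xi=A_i\cup u\qquad\text{or}\qquad(1-\Box)\xi=A_{\bar j}\cup u,$$
according to the direction of differentiation. This removes the main technical parts of the earlier proofs.

1. The only differential identity we need for the derivatives is that they are $D$-closed. We use no special representatives, Levi-Civita connection or symmetry of $A_i$, and we never compute $[v_i,v_{\bar j}]$.
2. Both resolvents come from one two-line calculation, in place of the Green operator computations or the norm comparison.
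3. The equation for $1-\Box$ comes with a solution. No separate spectral or continuation argument is needed to show that the third term of (1) is defined.

The other ingredients are known. Lie derivatives along horizontal lifts go back to Siu and Schumacher, and their operator calculus appears in [N, W1, W2]. The use of the intersection form on primitive forms comes from [G, B1, BPW]. The observation that closed $n$-forms are primitive is made for pure type in [BPW, Lemma 2.3]. For $p=n$, subtracting an exact form corresponds to the change of representative that Berndtsson uses to prove positivity ([B1], [B2, Lemma 2.1]). We use no result of these papers without proof.

### 1.4. Classical facts used

Besides Cartan's calculus and the theorems of Stokes and Dolbeault, we use the following.

**(F1) Hodge theory** [D, Ch. VI]. For $\delta\in\{\partial,\bar\partial\}$, the Laplacian $\Box_\delta=\delta\delta^*+\delta^*\delta$ is elliptic, self-adjoint and nonnegative, and it commutes with $\delta$ and $\delta^*$. A $\delta$-closed form orthogonal to $\ker\Box_\delta$ equals $\delta\alpha$ for some $\alpha$ with $\delta^*\alpha=0$.

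**(F2) The Akizuki–Nakano identity** [D, Ch. VII, §1]. Since $\omega=\sqrt{-1}\,\Theta$, we have $\Box_\partial=\Box_{\bar\partial}+(n-k)$ on $k$-forms.

**(F3) The pointwise Hodge–Riemann relation** [H, Prop. 1.2.31]. Write $\{\alpha,\beta\}=\alpha\wedge\bar\beta$ in a local unitary frame of $L$. If $\beta$ has type $(n-t,t)$ and $\omega\wedge\beta=0$, then for every $n$-form $\alpha$,
$$(-1)^t(\sqrt{-1})^{n^2}\{\alpha,\beta\}=(\alpha,\beta)\,\omega^n/n!,$$
where $(\cdot,\cdot)$ is the pointwise inner product.

**(F4) Smooth dependence** [KS]. Since $\dim E_s$ is locally constant, $H$ and the Green operator $G$ on $(p,q)$-forms preserve smoothness in $s$.

## 2. Closed forms on one fibre

Fix a fibre $X$. "Closed" and "exact" refer to $D$. By (F2), both Laplacians equal $\Box$ on $n$-forms, so harmonic $n$-forms are closed.

Consider the hermitian form
$$Q(\alpha,\beta)=(-1)^q(\sqrt{-1})^{n^2}\int_X\{\alpha,\beta\}$$
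on $L$-valued $n$-forms. If $\zeta$ is a closed $n$-form, then $\omega\wedge\zeta=\sqrt{-1}\,D^2\zeta=0$. So (F3) applies to each component of $\zeta$ and gives
$$Q(\alpha,\zeta)=\sum_t(-1)^{t-q}\langle\alpha,\zeta^{n-t,t}\rangle .\tag{2}$$
By Stokes' theorem, a closed $\zeta$ also satisfies
$$Q(D\beta,\zeta)=0\quad\text{for every $(n-1)$-form }\beta.\tag{3}$$

**Lemma.** *Let $\varepsilon=\pm1$. Let $\zeta=x+y$ be closed, where $x$ has type $(p,q)$, $y$ has type $(p-\varepsilon,q+\varepsilon)$, and $Hx=0$. Then $\zeta$ differs by an exact form from a form $\xi$ of type $(p-\varepsilon,q+\varepsilon)$ with*
$$(1+\varepsilon\Box)\,\xi=y .\tag{4}$$
*In particular $y\perp\ker(1+\varepsilon\Box)$. If $\zeta'=x'+y'$ satisfies the same hypotheses, then*
$$Q(\zeta,\zeta')=-\big\langle(1+\varepsilon\Box)^{-1}y,\,y'\big\rangle .\tag{5}$$

*Proof.* Put $(\delta,\bar\delta)=(\partial,\bar\partial)$ if $\varepsilon=1$, and $(\delta,\bar\delta)=(\bar\partial,\partial)$ if $\varepsilon=-1$. By (F2), $\Box_\delta=\Box_{\bar\delta}+\varepsilon$ on $(n-1)$-forms.

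Comparing types in $D\zeta=0$ gives $\delta x=0$ and $\bar\delta y=0$. The forms $\delta^*x$ and $\bar\delta^*y$ have the same type. For every $\beta$ of that type, (2) and (3) give
$$0=Q(D\beta,\zeta)=\langle\delta\beta,x\rangle-\langle\bar\delta\beta,y\rangle .$$
Hence $\delta^*x=\bar\delta^*y$.

By (F1), write $x=\delta\alpha$ with $\alpha$ of pure type and $\delta^*\alpha=0$. Set
$$\xi=\zeta-D\alpha=y-\bar\delta\alpha ,$$
which has the type of $y$. We have
$$(\Box_{\bar\delta}+\varepsilon)\alpha=\Box_\delta\alpha=\delta^*x=\bar\delta^*y .$$
Applying $\bar\delta$ gives
$$(\Box+\varepsilon)(y-\xi)=\bar\delta\bar\delta^*y=\Box y .$$
So $(\Box+\varepsilon)\xi=\varepsilon y$, which is (4).

Finally, (3) and (2) give $Q(\zeta,\zeta')=Q(\xi,\zeta')=-\langle\xi,y'\rangle$. The difference $\xi-(1+\varepsilon\Box)^{-1}y$ lies in $\ker(1+\varepsilon\Box)$, and $y'$ is orthogonal to this kernel by (4) for $\zeta'$. This proves (5). ∎

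## 3. Proof of the theorem

The indices $a,b$ stand for barred or unbarred base indices, and $\partial_a$ is the corresponding coordinate derivative on $S$.

### Step 1. Horizontal derivatives

For a complex vector field $V$ on $\mathcal X$, put $\mathcal L_V=D\iota_V+\iota_VD$. In a local unitary frame we have $D=d+\theta$, with $\bar\theta=-\theta$ and $d\theta=\Theta$. In this frame $\mathcal L_V=\mathrm{Lie}_V+\theta(V)$, where $\mathrm{Lie}_V$ is the ordinary Lie derivative. Thus
$$[D,\mathcal L_V]=[D^2,\iota_V]=-(\iota_V\Theta)\wedge{},\qquad[\mathcal L_V,\mathcal L_W]=\mathcal L_{[V,W]}+\Theta(V,W).\tag{6}$$

Write $\mathcal L_a=\mathcal L_{v_a}$. Smooth families of forms on the fibres are the same as forms on $\mathcal X$ modulo the ideal generated by the $ds^k$ and $d\bar s^k$. Since $\mathrm{Lie}_{v_a}$ kills these generators, $\mathcal L_a$ acts on such families.

The flows of the real and imaginary parts of $v_a$ map fibres to fibres. So $\partial_a$ of a fibre integral is the fibre integral of $\mathrm{Lie}_{v_a}$, and the Leibniz rule gives
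$$\partial_aQ(\alpha,\beta)=Q(\mathcal L_a\alpha,\beta)+Q(\alpha,\mathcal L_{\bar a}\beta).\tag{7}$$

Let $u$ be a smooth section of $E$. By (F4), it is a smooth family of harmonic $(p,q)$-forms. It has the following properties on each fibre.

**(a)** *$\mathcal L_au$ is closed.* This follows from (6), since $Du$ and $\iota_{v_a}\Theta$ vanish on the fibres.

**(b)** *$[\mathcal L_i,\mathcal L_{\bar j}]u-\varphi_{i\bar j}u$ is exact.* The field $W=[v_i,v_{\bar j}]$ projects to $[\partial_i,\partial_{\bar j}]=0$, so it is tangent to the fibres. By (6), the form in question is $\mathcal L_Wu=D\iota_Wu$.

**(c)** *$\mathcal L_iu-A_i\cup u$ and $\mathcal L_{\bar j}u-A_{\bar j}\cup u$ have type $(p,q)$.* The derivation $\mathrm{Lie}_{v_i}$ sends $dz^\mu$ to $\partial c_i^\mu+\bar\partial c_i^\mu$ and kills $d\bar z^\mu$. Its type-changing part is therefore $A_i\cup{}$. The calculation for $v_{\bar j}$ is the conjugate one.

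### Step 2. The Chern connection

Define a connection on $E$ by $\nabla_au=H\big((\mathcal L_au)^{p,q}\big)$. By (2), for sections $u,w$ of $E$,
$$\langle u,w\rangle=Q(u,w),\qquad\langle\nabla_au,w\rangle=Q(\mathcal L_au,w).\tag{8}$$
So $\nabla$ is metric by (7). To identify it with the Chern connection, we check that $\nabla_{\bar j}u=0$ when $u$ is holomorphic.

Locally on $S$, such a section is the class of a $\bar\partial$-closed $(0,q)$-form with values in $\Omega^p_{\mathcal X/S}(L)$. Lift this to a smooth $L$-valued $(p,q)$-form $U$ on $\mathcal X$. Then $\bar\partial U=\sum_kds^k\wedge\eta_k$ for some forms $\eta_k$.

On the fibres, $U=u+\bar\partial\chi$, where $\chi=\bar\partial^*G(U|_{X_s})$ is smooth in $s$ by (F4). Extend $\chi$ to a $(p,q-1)$-form on $\mathcal X$ and replace $U$ by $U-\bar\partial\chi$. Now $U$ restricts to $u$, and $\bar\partial U$ is unchanged. In
$$(\mathcal L_{\bar j}U)^{p,q}=\bar\partial\,\iota_{v_{\bar j}}U+\iota_{v_{\bar j}}\bar\partial U,$$
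the last term vanishes on the fibres because $ds^k(v_{\bar j})=0$. Thus $(\mathcal L_{\bar j}u)^{p,q}$ is $\bar\partial$-exact, and $\nabla_{\bar j}u=0$.

### Step 3. The Gauss equation

Fix $s\in S$. Extend $u,w\in E_s$ to smooth local sections with $\nabla u=\nabla w=0$ at $s$. Differentiate the second identity of (8), using (7). At $s$ this gives
$$\langle\nabla_a\nabla_bu,w\rangle=Q(\mathcal L_a\mathcal L_bu,w)+Q(\mathcal L_bu,\mathcal L_{\bar a}w).$$
Since $R_{i\bar j}=[\nabla_i,\nabla_{\bar j}]$, we obtain
$$\langle R_{i\bar j}u,w\rangle=Q([\mathcal L_i,\mathcal L_{\bar j}]u,w)-Q(\mathcal L_iu,\mathcal L_jw)+Q(\mathcal L_{\bar j}u,\mathcal L_{\bar i}w).$$

The first term is $\langle\varphi_{i\bar j}u,w\rangle$, by (b), (3) and (2). By (a), (c) and $\nabla u=\nabla w=0$, the Lemma applies to the second term with $\varepsilon=1$ and to the third with $\varepsilon=-1$:
$$
\begin{aligned}
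-Q(\mathcal L_iu,\mathcal L_jw)&=\big\langle(\Box+1)^{-1}(A_i\cup u),\,A_j\cup w\big\rangle,\\
Q(\mathcal L_{\bar j}u,\mathcal L_{\bar i}w)&=\big\langle(\Box-1)^{-1}(A_{\bar j}\cup u),\,A_{\bar i}\cup w\big\rangle .
\end{aligned}
$$
This proves (1).

### Step 4. The signs

Let $y=A_{\bar j}\cup u$, and let $y=\sum_\lambda y_\lambda$ be its expansion in eigenforms of $\Box$. By the Lemma, $y_1=0$.

By (a) and (c), $\partial y=0$. Hence $\partial y_\lambda=0$ and $\partial\partial^*y_\lambda=\lambda y_\lambda$. If $\lambda>0$ and $y_\lambda\neq0$, then $\partial^*y_\lambda$ is a nonzero $(n-1)$-form on which $\Box_\partial=\Box_{\bar\partial}+1$ has eigenvalue $\lambda$. So $\lambda\geq1$. Thus only $\lambda=0$ and $\lambda>1$ occur, and
$$\big\langle(\Box-1)^{-1}y,y\big\rangle=-\|Hy\|^2+\sum_{\lambda>1}\frac{\|y_\lambda\|^2}{\lambda-1}.$$

The operator $(\Box+1)^{-1}$ is positive. If $\omega>0$ on $\mathcal X$, then $(\varphi_{i\bar j})$ is the Gram matrix of the independent vectors $v_i$, so it is positive definite. This proves the last assertion of the theorem. ∎

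## 4. Two remarks

**The eigenvalue 1 can occur.** Let $n=1$, and let $\sigma\neq0$ be a holomorphic section of $L$ on a fibre. By (F2), $\partial^*\partial\sigma=\sigma$. Hence $\partial\sigma\ne0$ and $\Box\,\partial\sigma=\partial\sigma$. So $\Box-1$ need not be invertible on all $n$-forms, and the orthogonality supplied by (4) is needed to give (1) a meaning.

**Relatively negative bundles.** Suppose instead that $\omega=-\sqrt{-1}\,\Theta$ is positive on the fibres and that $\dim H^q(X_s,\Omega^p(L))$ is constant. The constant in (F2) changes sign, so $1+\varepsilon\Box$ becomes $1-\varepsilon\Box$ in the Lemma. Steps 1–3 then give the formula in the setting of [BPW]:
$$
\begin{aligned}
\langle R_{i\bar j}u,w\rangle={}&\langle\Theta(v_i,v_{\bar j})u,w\rangle-\big\langle(\Box-1)^{-1}(A_i\cup u),\,A_j\cup w\big\rangle\\
&-\big\langle(\Box+1)^{-1}(A_{\bar j}\cup u),\,A_{\bar i}\cup w\big\rangle .
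\end{aligned}
$$
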